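\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ht}{\widetilde{H}}

\title{Minimax Rates for Estimating Compositional Intensities\\ with Limited Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the intensity of a covariate-driven Poisson process by procedures that read the data repeatedly but retain only $W$ bits between readings, as stochastic gradient training does.
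For compositional intensities, an exact likelihood maximizer over a deep network with about $n\phi_n$ parameters is known to attain a dimension-free rate $\phi_n$.
We show that such procedures can need far more memory than this network occupies.
For Lipschitz compositions of $t$-variate functions of $d$ covariates, the minimax squared Hellinger risk with $W\le n$ bits is $W^{-2/(2+t)}$, up to a factor $n^{O(t/d)+o(1)}$.
Thus, in high dimension, no training method does appreciably better than storing as many observations as will fit and discarding the rest.
The result covers $n^{o(1)}$ epochs in a fixed order, $o(\log n)$ epochs of sampling with replacement, and a bounded number of reshuffled epochs in which a vanishing fraction of the observations is skipped.
It uses no hardness conjecture and places no restriction on the architecture, the update rule, or the running time.
For bivariate compositions of any smoothness $\beta\ge1$, networks of the size prescribed by approximation theory lose at least half of the minimax exponent as $d$ grows.
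The proof rests on an information inequality for repeated passes and on a reduction that turns random rereading of the same noisy data into a single pass.
\end{abstract}

\section{Introduction}

Covariate-driven Poisson processes describe events, such as neural spikes, whose rate depends on external conditions.
With many covariates, smoothness alone gives slow rates for estimating the intensity.
Deep learning is expected to help when the intensity is a composition of functions of a few variables each.
\citet{SH} and \citet{KL} made this precise for regression.
\citet{YT} did so for Poisson processes: the nonparametric maximum likelihood estimator (NPMLE) over a deep neural network (DNN) has squared Hellinger risk $O(\phi_n\log^3n)$, where the exponent of $\phi_n$ does not involve the ambient dimension.
Their network has about $n\phi_n$ parameters, far fewer than the sample size $n$.

These theorems concern global optimizers.
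In practice a network is fitted by reading the observations in small batches for a number of epochs, and everything learned so far must be held in the weights and a few arrays of the same size.
\citet{YT} fit their networks by AdamW for a bounded number of epochs, and the first open direction they list is a guarantee that accounts for optimization.
We ask what any procedure of this kind can achieve.

For classical smoothness classes, limited memory is not an obstacle.
One pass with about $n\phi_n$ numbers attains the minimax rate, and a counting argument shows that this is nearly optimal \citep{ZS,QL}.
Memory is known to be an obstacle in several high-dimensional problems \citep{SD,DS,BBS,DH}.
The work closest to ours concerns parity learning, beginning with \citet{Raz}.
Sparse equations, on which our hard instances are based, were treated by \citet{GRT} and \citet{GKR}.
For labels having correlation $\epsilon$ with the truth, \citet{GKLR} proved a one-pass memory bound proportional to $\epsilon^{-1}$ and conjectured the order $\epsilon^{-2}$.
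Two very recent preprints address that conjecture \citep{PreA,PreB}.
\citet{LTWY} treated a constant number of passes in a fixed order, and a third preprint goes beyond constant passes for parity learning \citep{PreC}.

Training a network raises a further issue.
The same observations return at random times and carry the same noise each time.
This is neither a stream of fresh samples nor a sequence of passes in a fixed order.
We know of no earlier memory bound with the sharp dependence on noise in this model, and of no memory-constrained minimax theory for compositional classes.

Our contributions are as follows.
\begin{itemize}
\item We prove an information inequality for $E$ passes with $W$ bits. If the signal is sufficiently pseudorandom, then the final state is about as informative as $WE$ raw observations, however many have been read (Theorem~\ref{thm:info}).
\item We show that random rereading of a fixed noisy sample can be simulated by a single pass over a somewhat less noisy sample (Theorem~\ref{thm:reduction}).
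\item We determine the memory-constrained minimax exponent for Lipschitz compositions, up to an error that vanishes as the dimension grows. The rate $\phi_n$ is replaced by $\phi_W$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item We deduce that DNNs with about $n\phi_n$ parameters cannot be trained to the rate $\phi_n$ in few epochs under these schedules. For bivariate Lipschitz compositions in high dimension, the risk is at best about $n^{-1/4}$, whereas the NPMLE attains $n^{-1/2}$ (Corollary~\ref{cor:dnn}).
\end{itemize}

\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\ell=\lceil\log_2n\rceil$, where $n\ge2$.
A \emph{sign} is a random variable with values in $\{-1,1\}$, and it is \emph{fair} if its mean is zero.
A vector of signs is \emph{$J$-wise independent} if any $J$ or fewer of its coordinates are independent and fair.
For $A\subset[n]$, put $y_A=\prod_{i\in A}y_i$.
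The $L^r$ norm of a random variable is $\|\cdot\|_r$.
The letters $c,C$ denote positive constants that may depend on the function class, including its dimension.

\subsection{Setting}
The observations $O_i=(Z_i,X_i)$, $i\in[n]$, are i.i.d.
The covariate $Z_i$ is uniform on $[0,1]^{d_z}$.
Given $Z_i$, the pattern $X_i$ is a Poisson process on $[0,1]^{d_x}$ with intensity $S_0(\cdot\mid Z_i)$.
As in \citet{YT}, the loss is
\[
\Ht^2(S,S_0)=\frac12\iint\Big(\sqrt{S(x\mid z)}-\sqrt{S_0(x\mid z)}\Big)^2\,dx\,dz .
\]

\subsection{Estimation with Limited Memory}

\subsubsection{Formulation}
A \emph{schedule} is a finite sequence of indices $i_1,i_2,\dots\in[n]$, independent of the data.

\begin{Def}[$W$-bit estimator]
A $W$-bit estimator has states $V_\tau\in\{0,1\}^W$ that evolve by
\[
V_\tau=\Phi_\tau(V_{\tau-1},i_\tau,O_{i_\tau},\zeta).
\]
Here $\zeta$ is a random element independent of the data and the schedule, $V_0$ is a function of $\zeta$, and the $\Phi_\tau$ are arbitrary measurable maps.
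The output $\hat S$ is an arbitrary measurable function of the final state and $\zeta$.
\end{Def}

Neither $\zeta$ nor the work done within an update counts toward the memory.
SGD, AdamW and full-batch gradient descent on a network with $P$ parameters, each stored with $n^{o(1)}$ bits, have $W=Pn^{o(1)}$.
This count includes momentum, accumulated minibatch gradients and a saved best iterate.
The initialization, dropout masks and quadrature nodes are part of $\zeta$.

We consider three schedules of $E\ge1$ epochs and attach a \emph{budget} $B$ to each.
\begin{itemize}
\item[(C)] \emph{Cyclic order.} The sequence $1,\dots,n$ is repeated $E$ times. We put $B=WE$. This includes shuffling once before training.
\item[(R)] \emph{Sampling with replacement.} There are $nE$ independent uniform indices. We put $B=We^{2E}$.
\item[(S)] \emph{Reshuffling with skips.} Each epoch uses a new uniform permutation and omits each observation independently with probability $\kappa\in(0,1/2]$. The update may also depend on the epoch number. We put $B=W\kappa^{-2E}$.
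\end{itemize}
The quantities $W\ge1$, $E$ and $\kappa$ may depend on $n$.
We call a schedule \emph{short} if $B/W=n^{o(1)}$.
This means $E=n^{o(1)}$ under (C) and $E=o(\log n)$ under (R).
Under (S) it holds, for example, when $E$ is bounded and $\kappa=1/\log n$.

\subsubsection{Difficulty of Proving a Lower Bound}
Counting the possible outputs shows only that $W$ must be at least of the order of the metric entropy, which is $n\phi_n$ at accuracy $\phi_n$.
No argument about the size of the final state can do better, because a maximizer of the likelihood over a finite net fits in that much memory.
A proof must use the constraint at intermediate times.
Statistical query bounds do not suffice either, since SGD on suitable networks can solve problems that are hard for statistical queries \citep{AS}.
Finally, after the first epoch the state is correlated with the noise in observations that are about to be read again.
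Their contribution therefore cannot be bounded as if they were new.

\section{Information Inequality}

We first consider a simpler experiment.
An unknown $s$ is drawn from a prior on a finite set and determines a vector $w=w(s)\in\{-1,1\}^n$.
Given $s$, the observations $Y_1,\dots,Y_n$ are independent signs with means $\epsilon w_i$.
We call this the \emph{sign model with bias $\epsilon$}.
One observation carries information of order $\epsilon^2$ about $s$.

\begin{theorem}[Information Inequality]\label{thm:info}
There is an absolute constant $C_0$ with the following property.
Suppose that $0<\epsilon\le1/(32\ell)$ and that $w$ is $J$-wise independent, where
\[
J\ge C_0\,\ell^3\,(1+WE\epsilon^2).
\]
Let $V$ be the final state of a deterministic $W$-bit algorithm under schedule \textup{(C)}.
If the sets $\Acal_v$ satisfy $\Pbb(s\in\Acal_v)\le p$ for every fixed state $v$, then
\[
\Pbb(s\in\Acal_V)\le\frac18+2\exp(128\,WE\epsilon^2)\sqrt p .
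\]
\end{theorem}

The sample size enters only through $\ell$.
In particular, the theorem applies when the full sample determines $w$.

The proof in Appendix~\ref{app:info} expands the likelihood ratio in powers of $\epsilon$.
Terms of low degree are controlled by hypercontractivity, as in \citet{KKL}.
The main task is to remove the terms of high degree, which we do by repeatedly merging adjacent intervals of observations.
At each merge we prove only a lower bound on the likelihood ratio, and then use the fact that its mean is one.
This last device is familiar from the technique of \citet{Pat}.
The use of bounded independence and noise against small memory goes back to \citet{HLV} and \citet{FK}.
A comparison with fair labels over many passes also appears in \citet{PreC}.

The merging argument needs the same order in every epoch.
The next theorem handles the random schedules.

\begin{theorem}[Reduction to a Single Pass]\label{thm:reduction}
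Put $\Gamma=e^{E+1}$ under \textup{(R)} and $\Gamma=\kappa^{-E}$ under \textup{(S)}, and suppose that $2\Gamma\epsilon\le1$.
Let $V$ be the final state of a deterministic $W$-bit algorithm in the sign model with bias $\epsilon$.
One can choose at random, independently of $s$ and the observations, an ordering of $[n]$ and a deterministic one-pass algorithm with
\[
W+\lceil\log_2(nE+1)\rceil
\]
bits such that the following holds for every $s$.
When this algorithm is run in that order in the sign model with bias $2\Gamma\epsilon$, the law of the first $W$ bits of its final state, averaged over the random choice, is within total variation distance $(E+1)/n$ of the law of $V$.
\end{theorem}

\begin{remark}
The simulator cannot remember a label until it is needed again.
It therefore draws all labels in advance, without reference to the signal.
The signal is used only to decide whether one optional reading of each observation takes place.
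With suitable probabilities, this reproduces exactly the joint law of the number of readings and the label seen.
See Appendix~\ref{app:reduction}.
\end{remark}

\section{Estimation of Compositional Intensities with Limited Memory}

\subsection{Composition Structured Functions}
We use the class $\Gcal(q,t,\beta,K)$ of \citet{SH} and \citet{YT}.
Its members have the form $S=g_q\circ\dots\circ g_0$.
The map $g_i$ sends a cube in $[-K,K]^{d^{(i)}}$ into a cube in $[-K,K]^{d^{(i+1)}}$, where $d^{(0)}=d_x+d_z$ and $d^{(q+1)}=1$.
Each component of $g_i$ depends on at most $t_i$ variables and has $\beta_i$-H\"older norm at most $K$.

Let $\Gcal_+$ be the subclass with $S\ge1/2$, and put
\[
\phi_n=\max_{0\le i\le q}n^{-2\beta_i^*/(2\beta_i^*+t_i)},
\qquad
\beta_i^*=\beta_i\prod_{l>i}(\beta_l\wedge1).
\]
Members of $\Gcal_+$ satisfy the small value bound of \citet{YT} with $\alpha=1$.
Their Theorem~4.2 then states that the NPMLE over uniformly bounded ReLU networks of depth $\asymp\log n$ and width $\asymp\sqrt{n\phi_n}$, with a suitable polynomial bound on the weights, satisfies
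\begin{equation}\label{eq:YT}
\sup_{S_0\in\Gcal_+}\Ebb\big[\Ht^2(\hat S_n,S_0)\big]\le C\phi_n\log^3n .
\end{equation}

For a given schedule, define
\[
\Rcal_n(W)=\inf_{\hat S}\ \sup_{S_0\in\Gcal_+}\Ebb\big[\Ht^2(\hat S,S_0)\big],
\]
where the infimum is over all $W$-bit estimators.

\subsection{Convergence Rates}

\subsubsection{The Rate Attained by Storing a Subsample}
One can store a subsample and compute the NPMLE from it.

\begin{theorem}[Upper Bound]\label{thm:upper}
Suppose that $W$ is at least a fixed positive power of $n$.
Under each of the three schedules, for all large $n$,
\[
\Rcal_n(W)\le C\,\phi_{n\wedge W}\log^5n .
\]
\end{theorem}

\subsubsection{Minimax Optimality}
For the lower bound, the class must have enough layers to combine many covariates.

\begin{assumption}\label{asm}
We have $K\ge2$ and $k:=\lfloor d_z/t_0\rfloor\ge2$.
Moreover, $q\ge1+\lceil\log_2k\rceil$, and $t_i\ge2$ and $d^{(i)}\ge2k$ for $1\le i\le q$.
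\end{assumption}

The following is our main result.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let Assumption~\ref{asm} hold, and put $b=\beta_0\beta_q$.
Consider schedule \textup{(C)} with any number of epochs, or a short schedule of type \textup{(R)} or \textup{(S)}.
If $B\ge n^{5b/(kt_0)}$, then for all large $n$,
\[
\Rcal_n(W)\ge c\,\big(B\,n^{2/k}\log^7n\big)^{-2b/(2b+t_0)} .
\]
\end{theorem}

Smaller budgets are covered by enlarging $W$.
Since $k\approx d_z/t_0$, additional data compensate for missing memory only through the factor $n^{2/k}$.
In this sense the curse of dimensionality returns.

The two theorems match when $\phi_n=n^{-2b/(2b+t_0)}$.
This is the case if $\beta_q\le1$, the intermediate layers have smoothness at least one, and the first layer attains the maximum in $\phi_n$.
In particular it holds if all $t_i=t$ and all $\beta_i=1$, where $\phi_n=n^{-2/(2+t)}$.

\begin{corollary}[Minimax Rate]\label{cor:rate}
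Let Assumption~\ref{asm} hold and suppose that $\phi_n=n^{-2b/(2b+t_0)}$.
For every short schedule and $n^{5b/(kt_0)}\le W\le n$,
\[
\phi_W\,n^{-2/k-o(1)}\le\Rcal_n(W)\le\phi_W\,n^{o(1)} .
\]
In this range, risk $\phi_nn^{o(1)}$ is attainable with $W=n$ and requires $W\ge n^{1-2/k-o(1)}$.
\end{corollary}

Thus a training method whose state is proportional to the network needs nearly as many parameters as there are observations.
The intensity itself can be described to the required accuracy with only about $n\phi_n$ parameters.

\subsubsection{Consequences for Deep Learning}
The networks in \eqref{eq:YT} are also too small for smoother compositions.
We state this for bivariate components.

\begin{corollary}\label{cor:dnn}
Let Assumption~\ref{asm} hold with all $t_i=2$, all $\beta_i=\beta\ge1$, and $k\ge\frac52\beta^2(\beta+1)$.
Then $\phi_n=n^{-\beta/(\beta+1)}$.
Suppose that $W\le n^{1+o(1)}\phi_n$.
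\begin{itemize}
\item[(i)] Under every short schedule,
\[
\Rcal_n(W)\ge n^{-\frac{\beta^2}{\beta^2+1}\left(\frac1{\beta+1}+\frac2k\right)-o(1)}\ge\sqrt{\phi_n}\;n^{-2/k-o(1)} .
\]
\item[(ii)] Under \textup{(C)}, risk $\phi_nn^{o(1)}$ requires $E\ge n^{2/5-2/k}$ epochs for all large $n$.
\end{itemize}
\end{corollary}

For $\beta=1$ and $d_z\ge10$, part (i) gives $n^{-1/4-1/k-o(1)}$.
This is polynomially larger than the risk $n^{-1/2}\log^3n$ of the exact NPMLE over the same networks.

\begin{remark}
The Poisson law is used only in Step~3 of Appendix~\ref{app:lower}.
That step works equally for a response with standard Gaussian noise, conditioned to have absolute value at most $\ell$.
Theorem~\ref{thm:lower} therefore also holds, under squared $L^2$ loss, in the regression model of \citet{SH}.
\end{remark}

\section{Conclusion and Discussion}
For classical smoothness classes, the memory needed to find a good estimate is about the memory needed to write it down.
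For the compositional classes above, these two quantities differ by a power of $n$.
In the Lipschitz case the first is essentially the size of the sample.
This gives an unconditional reason why the network sizes suggested by approximation theory do not suffice for training in few epochs.

The results have limits.
They are worst-case and asymptotic, and the factor $e^{2E}$ under (R) makes no prediction for a particular experiment with hundreds of epochs.
The upper bound uses an exact NPMLE, so it shows that enough memory removes the information barrier but does not provide an efficient algorithm.
The exponents match only as the dimension grows, and only for the classes in Corollary~\ref{cor:rate}.
We have not determined the optimal exponent when $\beta_q>1$.
Reshuffling with no skips, sampling with replacement for many more than $\log n$ epochs, and data-dependent schedules also remain open.

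\appendix

\section{Proof of Theorem~\ref{thm:info}}\label{app:info}

Let $\Qbb$ be the law under which $s$ follows its prior and $Y_1,\dots,Y_n$ are fair signs, independent of each other and of $s$.
All expectations and norms in this appendix refer to $\Qbb$.

For $0\le a\le n$, let $\sigma_a$ list the $E$ states reached after $a$ observations in each of the $E$ passes.
For an interval $U=\{a+1,\dots,a'\}$, put $\sigma_U=(\sigma_a,\sigma_{a'})$.
This is a function of $Y$ with at most $2^{2WE}$ values.
Define
\[
\Lambda_U=\Ebb\Big[\prod_{i\in U}(1+\epsilon w_iY_i)\ \Big|\ s,\sigma_U\Big],
\qquad
T_{U,j}=\epsilon^j\sum_{A\subset U,\ |A|=j}w_A\,\Ebb[Y_A\mid\sigma_U].
\]
Then $\Lambda_U=\sum_{j\ge0}T_{U,j}$ and $\Lambda_U\ge0$.
Moreover, $T_{U,0}=1$ and $\Ebb T_{U,j}=0$ for $j\ge1$.

We use Bonami's inequality \citep[Theorem~9.21]{OD}: if $g$ is a polynomial of degree at most $j$ in independent fair signs and $u\ge2$, then $\|g\|_u\le(u-1)^{j/2}\|g\|_2$.

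\subsection{Technical lemmas}

\begin{lemma}\label{lem:factor}
If $U$ is the disjoint union of adjacent intervals $U'$ and $U''$, then
\[
\Lambda_U=\Ebb[\Lambda_{U'}\Lambda_{U''}\mid s,\sigma_U],
\qquad
T_{U,j}=\Ebb\Big[\sum_{j'+j''=j}T_{U',j'}T_{U'',j''}\ \Big|\ s,\sigma_U\Big].
\]
\end{lemma}

\begin{proof}
For lists of states $x,x'$, let $R_U(x,x')$ be the event that, for every pass $e$, reading $U$ from state $x_e$ leads to state $x'_e$.
This event depends only on the signs in $U$.
Let $R^{\mathrm{out}}_U(x,x')$ be the event that the readings outside $U$ lead from the initial state to $x_1$, and from $x'_e$ to $x_{e+1}$ for every $e<E$.
This event depends only on the signs outside $U$.
Following the run pass by pass shows that
\[
\{\sigma_U=(x,x')\}=R_U(x,x')\cap R_U^{\mathrm{out}}(x,x').
\]
Hence, given $\sigma_U$, the signs in $U$ are uniform on $R_U(\sigma_U)$.

In the same way, if $U'$ precedes $U''$, the event $\{\sigma_{U'}=(x,x'),\ \sigma_{U''}=(x',x'')\}$ equals
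\[
R_{U'}(x,x')\cap R_{U''}(x',x'')\cap R_U^{\mathrm{out}}(x,x'').
\]
These three events involve disjoint sets of signs.
Given $(\sigma_{U'},\sigma_{U''})$, the signs in $U'$ and in $U''$ are therefore independent, with the same laws as given $\sigma_{U'}$ and $\sigma_{U''}$ respectively.
For $A'\subset U'$ and $A''\subset U''$ we obtain
\[
\Ebb[Y_{A'}Y_{A''}\mid\sigma_{U'},\sigma_{U''}]=\Ebb[Y_{A'}\mid\sigma_{U'}]\,\Ebb[Y_{A''}\mid\sigma_{U''}].
\]
Since $\sigma_U$ is a function of $(\sigma_{U'},\sigma_{U''})$, both identities follow from the tower property.
\end{proof}

\begin{lemma}\label{lem:level}
Let $r\ge2$ be even, $\epsilon\le1/(8r)$ and $rD\le J$.
For every interval $U$,
\[
\sum_{j=0}^D2^j\|T_{U,j}\|_r\le G_r:=2\exp(64\,rWE\epsilon^2).
\]
\end{lemma}

\begin{proof}
Fix $1\le j\le D$.
Write $a_A=\Ebb[Y_A\mid\sigma_U]$ and $|a|^2=\sum_{A\subset U,|A|=j}a_A^2$.
Every monomial in $T_{U,j}^r$ involves at most $rj\le J$ coordinates of $w$.
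The $r$th moment over $w$ is thus the same as for independent fair signs, and Bonami's inequality gives
\[
\|T_{U,j}\|_r\le\epsilon^jr^{j/2}\,\big\||a|\big\|_r .
\]

Put $u=r+2WE/j$.
Fix a value $\sigma$ of $\sigma_U$ with probability $p_\sigma>0$, and let $g=\sum_Aa_A(\sigma)Y_A$.
By the inequalities of H\"older and Bonami,
\[
|a(\sigma)|^2=\Ebb[g\mid\sigma_U=\sigma]\le p_\sigma^{-1/u}\|g\|_u\le p_\sigma^{-1/u}u^{j/2}|a(\sigma)| .
\]
Summing over the at most $2^{2WE}$ values of $\sigma$ yields $\Ebb|a|^u\le2^{2WE}u^{ju/2}$.
Since $u\ge r$ and $2WE/u\le j$, it follows that $\||a|\|_r\le2^ju^{j/2}$.
Therefore
\[
2^j\|T_{U,j}\|_r
\le\Big(16\epsilon^2r^2+\frac{32\,rWE\epsilon^2}{j}\Big)^{j/2}
\le2^{-j}\Big(1+\frac{128\,rWE\epsilon^2}{j}\Big)^{j/2}
\le2^{-j}e^{64rWE\epsilon^2}.
\]
The final bound also holds for $j=0$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:product}
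Let $\Lambda_1,\Lambda_2\ge0$, let $T_1,T_2$ be real, and put $\Delta_i=\min\{|T_i|,|T_i-\Lambda_i|\}$.
Then
\[
(T_1T_2-\Lambda_1\Lambda_2)_+\le|T_1|\Delta_2+|T_2|\Delta_1 .
\]
\end{lemma}

\begin{proof}
If $T_1T_2\le0$, the left side is zero.
If both $T_i$ are negative, then $\Delta_i=|T_i|$ and the claim is clear.
If both are positive, then $\Lambda_i\ge T_i-\Delta_i\ge0$, and we multiply these two inequalities.
\end{proof}

\subsection{Main proof}
Set
\[
r=2\ell+2,\qquad\theta=\frac1{r-1},\qquad G=G_r,\qquad D=\lceil2\ell\log_2(6G^2)\rceil+6 .
\]
Then $\epsilon\le1/(8r)$.
If $C_0$ is a large enough absolute constant, then $rD\le C_0\ell^3(1+WE\epsilon^2)\le J$, so Lemma~\ref{lem:level} applies.
Let $T_U=\sum_{j\le D}T_{U,j}$, and let $\eta_h$ be the maximum of $\|\Lambda_U-T_U\|_1$ over intervals with at most $2^h$ elements.
Since $D\ge1$, we have $\eta_0=0$.

Split an interval $U$ with $2\le|U|\le2^{h+1}$ into adjacent intervals $U',U''$ with at most $2^h$ elements each.
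By Lemma~\ref{lem:factor},
\[
T_U-\Lambda_U=\Ebb[T_{U'}T_{U''}-\Lambda_{U'}\Lambda_{U''}-\Xi\mid s,\sigma_U],
\qquad
\Xi=\sum_{\substack{j',j''\le D\\ j'+j''>D}}T_{U',j'}T_{U'',j''}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:level} give $\|\Xi\|_1\le2^{-D}G^2$.
Because $T_U$ and $\Lambda_U$ both have mean one,
\begin{equation}\label{eq:onesided}
\|T_U-\Lambda_U\|_1=2\,\Ebb(T_U-\Lambda_U)_+
\le2\,\Ebb(T_{U'}T_{U''}-\Lambda_{U'}\Lambda_{U''})_++2^{1-D}G^2 .
\end{equation}

Let $\Delta''=\min\{|T_{U''}|,|T_{U''}-\Lambda_{U''}|\}$.
Then $\|\Delta''\|_1\le\eta_h$ and $\|\Delta''\|_r\le G$.
H\"older's inequality and interpolation between $L^1$ and $L^r$ give
\[
\Ebb\big[|T_{U'}|\Delta''\big]\le\|T_{U'}\|_r\,\|\Delta''\|_{r/(r-1)}\le G\,\eta_h^{1-\theta}G^{\theta}\le G^2\eta_h^{1-\theta}.
\]
The same bound holds with $U'$ and $U''$ exchanged.
Lemma~\ref{lem:product} and \eqref{eq:onesided} now yield
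\[
\eta_{h+1}\le4G^2\eta_h^{1-\theta}+2G^22^{-D}.
\]
By induction, $\eta_h\le(6G^2)^h\,2^{-D(1-\theta)^h}$.
Since $(1-\theta)^\ell\ge1-\ell\theta\ge1/2$, our choice of $D$ gives $\eta_\ell\le1/8$.

The final state $V$ is a function of $\sigma_{[n]}$.
Also, $\Lambda_{[n]}$ is the density of the law of $(s,\sigma_{[n]})$ in the sign model with respect to its law under $\Qbb$.
Hence
\[
\Pbb(s\in\Acal_V)=\Ebb\big[\Lambda_{[n]}\mathbf 1\{s\in\Acal_V\}\big]
\le\frac18+\|T_{[n]}\|_2\;\Qbb(s\in\Acal_V)^{1/2}.
\]
Under $\Qbb$ the variables $s$ and $V$ are independent, so $\Qbb(s\in\Acal_V)\le p$.
Lemma~\ref{lem:level} with $r=2$ gives $\|T_{[n]}\|_2\le2\exp(128WE\epsilon^2)$. \qed

\section{Proof of Theorem~\ref{thm:reduction}}\label{app:reduction}

\paragraph{Step 1: representation of the schedule.}
Independently for each $i$, draw a count $\nu_i$ with law $(\pi_m)_{m\ge0}$ and, independently of it, a sequence of times $\tau_{i,1},\tau_{i,2},\dots$.
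Observation $i$ is read at the first $\nu_i$ times in this sequence.
All readings are carried out in increasing order of time.

For (R), let $\pi$ be Poisson with mean $E+1$, let the times be i.i.d.\ uniform on $[0,1]$, and ignore all readings after the first $nE$.
Given the total number of readings, the successive indices are i.i.d.\ uniform.
By Chebyshev's inequality, the total is less than $nE$ with probability at most $(E+1)/n$.
This is the only error in the simulation.

For (S), let $\pi$ be binomial with parameters $E$ and $1-\kappa$.
Let $\tau_{i,m}=e_{i,m}+u_{i,m}$, where $(e_{i,m})_{m\le E}$ is a uniform ordering of the epochs and the $u_{i,m}$ are i.i.d.\ uniform on $[0,1]$.
This reproduces (S) exactly.

In both cases $\pi_0=1/\Gamma$.
The ratios $\pi_{m+1}/\pi_m$ are nonincreasing on the support, so $\pi_{m+j}\pi_0\le\pi_m\pi_j$.
Summing over $j$ gives
\begin{equation}\label{eq:tail}
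\sum_{j\ge m}\pi_j\le\Gamma\pi_m\qquad(m\ge0).
\end{equation}

\paragraph{Step 2: moving the signal into the counts.}
Put $\lambda_{-1}=0$ and $\lambda_m=\Gamma^{-1}\sum_{j>m}\pi_j$ for $m\ge0$.
By \eqref{eq:tail}, both $\lambda_{m-1}$ and $\lambda_m$ are at most $\pi_m$.
For each $i$, draw independently the times $\tau_{i,m}$, a fair sign $y_i$, and one of the following types, where $m\ge0$:
\[
\text{``fixed $m$'' with probability }\pi_m-\tfrac12(\lambda_{m-1}+\lambda_m),
\qquad
\text{``flexible $m$'' with probability }\lambda_m .
\]
These probabilities are nonnegative and sum to one.
None of these choices depends on $s$.

Let $Y'_i$ be independent signs with means $2\Gamma\epsilon w_i$.
For type ``fixed $m$'', set $\nu_i=m$.
For type ``flexible $m$'', set $\nu_i=m+1$ if $Y'_i=y_i$, and $\nu_i=m$ otherwise.
Given $s$, we have for $m\ge1$ and $y=\pm1$,
\[
\Pbb(\nu_i=m,\ y_i=y)
=\frac12\Big\{\pi_m+\Gamma\epsilon w_iy\,(\lambda_{m-1}-\lambda_m)\Big\}
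=\pi_m\,\frac{1+\epsilon w_iy}{2}.
\]
Consequently $\Pbb(\nu_i=0)=\pi_0$.
These are exactly the probabilities for the count and the label $Y_i$ in the original experiment.
When $\nu_i=0$, the label is never seen.
The times are independent of the counts and labels, and different indices are independent.
Presenting $(i,y_i)$ at each reading of $i$ therefore produces a stream with the law described in Step~1.

\paragraph{Step 3: the one-pass algorithm.}
Fix the types, the times and the signs $y_i$.
All readings are then determined, except for one optional reading at time $\tau_{i,m+1}$ for each index $i$ of type ``flexible $m$''.
Order these indices by their optional times, and place the others last.

The simulator stores the state of the original algorithm and the number of readings carried out.
It starts from the state reached just before the first optional time.
On receiving $Y'_i$ for a flexible index, it carries out the optional reading if $Y'_i=y_i$.
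It then carries out all determined readings up to the next optional time, or to the end if there is none.
It ignores the signs of the other indices.
This is a deterministic one-pass algorithm with the stated memory. \qed

\section{Proof of Theorem~\ref{thm:upper}}

Let $m=\lfloor c(n\wedge W)/\ell^2\rfloor$.
Whenever an observation with index at most $m$ is read, store its covariate and up to $\ell$ of its events, rounding every coordinate to $C\ell$ binary digits.
For $c$ small in terms of $C$, this takes at most $W$ bits.

Each of these $m$ observations is read with probability at least $1/2$, and the corresponding indicators have nonpositive covariances.
By Chebyshev's inequality, at least $m/4$ of them are read except with probability $4/m$.
Take the first $\lceil m/4\rceil$ stored observations.
Replace each rounded point by an independent uniform point in its grid cell, and output the NPMLE of \eqref{eq:YT} for this sample.
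If too few observations were read, output the constant one.

The members of $\Gcal_+$ are uniformly H\"older continuous with a positive exponent.
For large $C$, there is thus an intensity $\bar S$ that is constant on grid cells and satisfies $\|S_0-\bar S\|_\infty\le n^{-2}$.
The laws of one observation under $S_0$ and $\bar S$ are within total variation distance $n^{-2}$.
The law under $\bar S$ is unchanged by rounding and redrawing.
Also, for large $n$, a pattern has more than $\ell$ events with probability at most $n^{-2}$.
The reconstructed sample is therefore within total variation distance $3/n$ of an exact sample.
The loss is bounded, so \eqref{eq:YT} bounds the risk by
\[
C\big(\phi_m\log^3m+m^{-1}+n^{-1}\big)\le C\phi_{n\wedge W}\log^5n . \tag*{$\square$}
\]

\section{Proof of Theorem~\ref{thm:lower} and Its Corollaries}\label{app:lower}

\subsection{Main proof}
Put
\[
N=\Big\lceil\big(Bn^{2/k}\ell^7\big)^{1/(2b+t_0)}\Big\rceil,\qquad
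M=N^{t_0},\qquad
J=\big\lfloor M(4n)^{-2/k}\big\rfloor,\qquad
\delta=c_1N^{-b},
\]
where $c_1\le1/2$ is a small constant.

\paragraph{Step 1: a family of intensities.}
Divide the first $kt_0$ covariates into blocks $z^{(1)},\dots,z^{(k)}\in[0,1]^{t_0}$.
Partition $[0,1]^{t_0}$ into $M$ cubes of side $1/N$, and let $a_j(z)\in[M]$ be the index of the cube containing $z^{(j)}$.
Let $s=(s_{j,a})$ be uniform on $\{0,1\}^{k\times M}$, and define
\[
w_s(z)=(-1)^{\sum_{j\le k}s_{j,a_j(z)}} .
\]

Fix smooth functions $\rho,\omega:\mathbb R^{t_0}\to[0,1]$ with period one in each variable and the following behavior on the unit cube.
The function $\rho$ vanishes near the boundary and equals one on $[1/8,7/8]^{t_0}$.
The function $\omega$ vanishes on $[1/4,3/4]^{t_0}$ and equals one outside $[1/8,7/8]^{t_0}$.
Fix also a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$.

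The first layer has the $2k$ components
\[
c_0N^{-\beta_0}\,s_{j,a_j(z)}\,\rho(Nz^{(j)}),
\qquad
c_0N^{-\beta_0}\,\omega(Nz^{(j)}),
\qquad j\le k .
\]
They are smooth, and their derivatives of order $m$ are $O(c_0N^{m-\beta_0})$.
For small $c_0$ they take values in $[0,1]$ and have $\beta_0$-H\"older norm at most $2$.

Layers $1,\dots,q-1$ average the components of each of these two groups in pairs, padding with zeros.
They deliver
\[
u_1=h\sum_{j}s_{j,a_j(z)}\rho(Nz^{(j)}),
\qquad
u_2=h\sum_j\omega(Nz^{(j)}),
\qquad h=2^{1-q}c_0N^{-\beta_0}.
\]
The last layer is $1+\delta\cos(\pi u_1/h)\,\psi(u_2/h)$.
Its $\beta_q$-H\"older norm is at most $1+C\delta h^{-\beta_q}$, which is at most $2$ for small $c_1$.

Write $\chi(z)=\psi(\sum_j\omega(Nz^{(j)}))$, which does not depend on $s$.
If $\chi(z)\ne0$, then $\omega(Nz^{(j)})<1$, and hence $\rho(Nz^{(j)})=1$, for every $j$.
The composition is therefore
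\[
S_s(x\mid z)=1+\delta\,\chi(z)\,w_s(z),
\]
and it belongs to $\Gcal_+$.

We next show that a fixed estimate is rarely close to $S_s$.
We have $\chi=1$ on at least a fraction $2^{-kt_0}$ of each product of cubes, and $(\sqrt{1+\delta}-\sqrt{1-\delta})^2\ge\delta^2$.
Thus
\[
\Ht^2(S_s,S_{s'})\ge2^{-kt_0}\,\frac{\delta^2}4\Big(1-\prod_{j\le k}\mu_j\Big),
\qquad
\mu_j=\frac1M\sum_{a\le M}(-1)^{s_{j,a}+s'_{j,a}} .
\]
If $s'$ is an independent copy of $s$, Hoeffding's inequality gives $\Pbb(|\mu_1|>1/2)\le2e^{-M/8}$.
Put $\Delta^2=2^{-kt_0}\delta^2/32$.
Then $\Pbb\{\Ht(S_s,S_{s'})<2\Delta\}\le2e^{-M/8}$.
By the triangle inequality, every fixed intensity $S$ satisfies
\begin{equation}\label{eq:smallball}
\Pbb\{\Ht(S,S_s)<\Delta\}\le p:=\big(2e^{-M/8}\big)^{1/2}.
\end{equation}

\paragraph{Step 2: independence on the sample.}
For $A\subset[n]$, the product $\prod_{i\in A}w_s(Z_i)$ has mean zero over $s$ unless, for every $j$, each value occurs an even number of times among $(a_j(Z_i))_{i\in A}$.
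This requires $|A|$ to be even, say $|A|=2m$.

If $2m\le J$, a union bound over pairings shows that this happens for a given $j$ with probability at most $(2m-1)!!\,M^{-m}\le(J/M)^m$.
The $k$ blocks are independent.
Hence the probability that it happens for some nonempty $A$ with $|A|\le J$ is at most
\[
\sum_{m\ge1}n^{2m}(J/M)^{km}\le\sum_{m\ge1}16^{-m}=\frac1{15}.
\]
Outside this event, the vector $w=(w_s(Z_i))_{i\le n}$ is $J$-wise independent given the covariates.

\paragraph{Step 3: reduction to signs.}
Given $Z_i$, let $P_i^{\pm}$ be the law of a Poisson process with constant intensity $1\pm\delta\chi(Z_i)$, conditioned on having at most $\ell$ points.
Since $n\,\Pbb\{\mathrm{Poisson}(3/2)>\ell\}\to0$, using these laws changes the law of the sample by $o(1)$ in total variation.

The ratio $dP_i^+/dP_i^-$ is proportional to $\gamma^{m}$, where $m\le\ell$ is the number of points and $1\le\gamma\le(1+\delta)/(1-\delta)\le e^{4\delta}$.
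Both laws are probability measures, so the ratio lies in $[e^{-4\ell\delta},e^{4\ell\delta}]$.
With $\epsilon=2\ell\delta$, the inequality $\tanh\epsilon\le\epsilon$ gives $|P_i^+-P_i^-|\le\epsilon(P_i^++P_i^-)$.
Therefore
\[
R_i^{\pm}=\frac{P_i^++P_i^-}2\pm\frac{P_i^+-P_i^-}{2\epsilon}
\]
are probability measures.

Given the covariates, draw independent patterns $X_i^{\pm}\sim R_i^\pm$, independently of $s$.
If $Y_i$ is an independent sign with mean $\epsilon w_i$, then $X_i^{Y_i}$ has law $P_i^{w_i}$.
We may thus generate the data as $(Z_i,X_i^{Y_i})$.

Now condition on the covariates, on all the patterns $X_i^\pm$, and on $\zeta$.
This leaves the prior on $s$ unchanged.
The estimator becomes a deterministic $W$-bit algorithm in the sign model with bias $\epsilon$, under the same schedule.
It outputs a fixed intensity $\hat S_v$ when its final state is $v$.

\paragraph{Step 4: application of the information inequality.}
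Under (C), put $(W',E',\epsilon')=(W,E,\epsilon)$.
Under (R) or (S), put
\[
(W',E',\epsilon')=\big(W+\lceil\log_2(nE+1)\rceil,\ 1,\ 2\Gamma\epsilon\big).
\]
The integer $N$ is at least a fixed power of $n$, and $\Gamma=n^{o(1)}$ for short schedules.
Hence $\epsilon'\le1/(32\ell)$ for large $n$.
Under (R) or (S), we apply Theorem~\ref{thm:reduction}, at a cost $(E+1)/n=o(1)$ in total variation, and condition on its random choices.
Reordering coordinates preserves $J$-wise independence.
In every case we arrive at a deterministic cyclic algorithm with parameters $(W',E',\epsilon')$, and
\[
W'E'\epsilon'^2\le C\ell^3BN^{-2b}.
\]

The definition of $N$ and the assumption $B\ge n^{5b/(kt_0)}$ give
\[
Mn^{-2/k}\ge\ell^7BN^{-2b}
\qquad\text{and}\qquad
Mn^{-2/k}\ge\big(B^{t_0}n^{-4b/k}\big)^{1/(2b+t_0)}\ge n^{b/(k(2b+t_0))}.
\]
Consequently, for large $n$,
\[
M\ge J\ge C_0\,\ell^3\,(1+W'E'\epsilon'^2).
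\]
In particular, $W'E'\epsilon'^2=o(M)$.

Apply Theorem~\ref{thm:info} with $\Acal_v=\{s:\Ht(\hat S_v,S_s)<\Delta\}$ and with $p$ from \eqref{eq:smallball}.
Adding the error terms from the preceding steps gives
\[
\Pbb\{\Ht(\hat S,S_s)<\Delta\}\le\frac1{15}+\frac18+4e^{o(M)-M/32}+o(1)\le\frac12 .
\]
The Bayes risk, and hence the maximal risk over $\Gcal_+$, is at least
\[
\frac{\Delta^2}2\ge c\,\big(Bn^{2/k}\log^7n\big)^{-2b/(2b+t_0)} . \tag*{$\square$}
\]

\subsection{Proofs of the corollaries}
Corollary~\ref{cor:rate} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, because $B=Wn^{o(1)}$ and $2b/(2b+t_0)<1$.

For Corollary~\ref{cor:dnn}, we may enlarge $W$ so that $n^{1/(\beta+1)}\le W\le n^{1/(\beta+1)+o(1)}$.
Here $b=\beta^2$ and $t_0=2$, and the condition on $k$ ensures that $B\ge n^{5b/(kt_0)}$.
Theorem~\ref{thm:lower} gives the first inequality in (i).
The second follows from $\beta/(\beta^2+1)\le1/2$.

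For (ii), the same theorem shows that risk $\phi_nn^{o(1)}$ forces
\[
WE\,n^{2/k}\ge n^{\frac{\beta^2+1}{\beta(\beta+1)}-o(1)},
\qquad\text{and hence}\qquad
E\ge n^{\frac{\beta^2-\beta+1}{\beta^2+\beta}-\frac2k-o(1)} .
\]
The fraction $(\beta^2-\beta+1)/(\beta^2+\beta)$ exceeds $2/5$, since $3\beta^2-7\beta+5>0$. \qed

\end{document}
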